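\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\lcs}{lcs}
\newcommand{\err}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{claim}{Claim}

\title{Linear bounds for the metric dimension of Levenshtein graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The metric dimension of a graph is the least number of landmark vertices needed so that no two vertices have the same distances to all landmarks. We study it for the Levenshtein graph, whose vertices are the words of length at most $n$ over an alphabet of size $a$ and whose metric is the edit distance. For fixed $a$, Ruth and Lladser placed its metric dimension between $\Omega(n/\log n)$ and $O(n^2)$. We prove that it is $O(n)$, which determines it up to a logarithmic factor. Linear bounds were known only for landmarks outside the graph, such as words of length $2n$. For such longer landmarks, we lower the best bound from $O(a^2n)$ to $2an$. Finally, we show that if substitutions are not allowed, then the metric dimension is $\Theta(n)$ for fixed $a$, and that longer landmarks do not change this order.
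\end{abstract}

\section{Introduction}

A vertex of a graph can be described by the list of its distances to a few chosen vertices, called \emph{landmarks}. The landmarks form a \emph{resolving set} if different vertices get different lists, and the \emph{metric dimension} $\dim(G)$ is the least size of a resolving set of $G$. The notion goes back to Slater~\cite{S75} and to Harary and Melter~\cite{HM76}. When the vertices are words, a resolving set turns words into numerical vectors without loss of information, which has been used to represent genomic sequences~\cite{TL19}. For words of equal length under the Hamming distance, the question is well understood: over a fixed alphabet of size $a$, the metric dimension is $(2+o(1))n/\log_a n$, where $n$ is the length (see~\cite{CM66,ER63,L64} for $a=2$ and~\cite{JP19} in general). Words of different lengths are usually compared with the edit distance~\cite{L66}, for which much less is known.

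More formally, fix an alphabet $\Sigma$ of size $a\ge2$. The \emph{edit distance} $d(x,y)$ is the least number of insertions, deletions and substitutions of one letter that turn $x$ into $y$. The \emph{Levenshtein graph} $L_{n,a}$ has the words of length at most $n$ as vertices, two of them being adjacent if their edit distance is~1. Its graph distance is the edit distance~\cite{RL23}. Keeping only the edges given by insertions and deletions, we get the \emph{insertion-deletion graph} $I_{n,a}$. We write $|x|$ for the length of $x$ and $|x|_c$ for the number of occurrences of a letter $c$ in $x$. We write $y\preceq x$ if $y$ is a subsequence of $x$, and $\lcs(x,y)$ for the length of a longest common subsequence. A \emph{factor} is a subsequence made of consecutive letters.

Ruth and Lladser~\cite{RL23} began the study of $\dim(L_{n,a})$. They obtained the lower bound $n/\log_a(n+1)$ by counting, and the upper bound $O(an^2)$ by using $O(an)$ landmarks for each possible length. Hu, Li, Woodruff, Zhang and Zhang~\cite{H23} considered the problem as the recovery of a binary word from non-adaptive distance queries. They gave a resolving set of $L_{n,2}$ of size $(n^2+3n)/2$, and showed that $n+1$ landmarks suffice if these may contain a letter outside $\Sigma$. Very recently, the same authors~\cite{H26} removed the extra letter at the price of doubling the length: they use $2n+2$ landmarks of length $2n$ for $a=2$, and $O(a^2n)$ landmarks in general. They also obtain a linear bound for the insertion-deletion distance. The landmarks in these linear bounds for the edit distance are not vertices of $L_{n,a}$. To our knowledge, the best upper bound on $\dim(L_{n,a})$ has remained quadratic, even for $a=2$, and the best lower bound for either distance has remained $\Omega(n/\log n)$.

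\smallskip

\noindent\emph{Our results.} We prove that $\dim(L_{n,a})=O(n)$ for every fixed $a$ (Theorem~\ref{thm-main}). Hence $\dim(L_{n,a})=n^{1-o(1)}$. This settles the exponent, but leaves a factor $\log n$ between the bounds. The proof rests on a dichotomy for the distance between an arbitrary word and the powers of a short word (Proposition~\ref{prop-dichotomy}). We then show that $2an$ explicit landmarks of length $2n$ suffice for all $a$ and $n$ (Theorem~\ref{thm-long}), which saves a factor $a$ over~\cite{H26}. Finally, we prove that $n/8\le\dim(I_{n,a})\le a(a-1)(n+2)+1$ (Theorem~\ref{thm-indel}). The lower bound holds for landmarks of any length over any alphabet. Thus the linear bound of~\cite{H26} for the insertion-deletion distance has the optimal order, and the counting bound does not.

Our landmarks consist essentially of a constant part and a periodic part. Landmarks of this shape, and their analysis through the place where an alignment passes from one part to the other, appear in~\cite{H26}, and in~\cite{RL23} for two constant parts.

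\section{Distances to periodic words}

We begin with the terms in which all our proofs are phrased.

\begin{definition}
An \emph{alignment} of a word $y$ with a word $z$ pairs some letters of $y$ with letters of $z$, one-to-one and preserving the order. Two paired letters are \emph{matched} if they are equal, and \emph{mismatched} otherwise. The \emph{cost} of the alignment is the number of mismatched pairs plus the number of unpaired letters in both words. Its \emph{loss} is the number of mismatched pairs plus twice the number of unpaired letters of $y$.
\end{definition}

The least cost of an alignment is $d(y,z)$. Counting the letters of both words gives
\begin{equation}\label{eq-cost}
\text{cost}=|z|-\#\{\text{matched pairs}\}+\#\{\text{unpaired letters of }y\}=|z|-|y|+\text{loss}.
\end{equation}
Thus the same alignments, called \emph{optimal}, minimize the cost and the loss, and the least loss is
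\[
\ell(y,z)=d(y,z)-|z|+|y|.
\]
The following facts are standard. The last one is an instance of the crossing-paths argument used in semi-local and periodic string comparison, see~\cite{T07}.

\begin{proposition}\label{prop-basic}
Let $y$, $z$ and $w$ be words, with $w$ non-empty.
\begin{enumerate}[label=(\roman*)]
\item $d(y,z)\ge\max(|y|,|z|)-\lcs(y,z)$.
\item If $z=z_1z_2$, then $d(y,z)$ is the minimum of $d(y_1,z_1)+d(y_2,z_2)$ over all factorizations $y=y_1y_2$. The same holds with the roles of $y$ and $z$ exchanged, and with $\ell$ in place of $d$.
\item Deleting a letter of $y$ from an alignment does not increase the loss, and decreases it if this letter was not matched.
\item The function $t\mapsto d(w^t,z)$ is convex on the non-negative integers.
\end{enumerate}
\end{proposition}

\begin{proof}
Items (i)--(iii) follow from the definition and~\eqref{eq-cost}. For (iv), let $P=|w|$. View alignments of $w^{t+1}$ with $z$ as paths from $(0,0)$ to $((t+1)P,|z|)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. An optimal alignment of $w^{t-1}$ with $z$ can be drawn in the same grid, from $(P,0)$ to $(tP,|z|)$. By planarity, it shares a vertex with an optimal path for $w^{t+1}$. Exchanging the parts after this vertex gives two alignments of $w^t$ with $z$, with the same total cost.
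\end{proof}

The next result says that a word either has many long runs, or is at a distance from $w^t$ that grows at a constant, intermediate rate over a long range of $t$, for some short word $w$. It is essential that $w^t$ is never longer than the given word in this range.

\begin{proposition}\label{prop-dichotomy}
For every $a\ge2$, there are $\varepsilon>0$, $P_0$ and $N_0$ such that every word $v$ of length $N\ge N_0$ has one of the following properties.
\begin{enumerate}[label=(\Alph*)]
\item There are a letter $\sigma$, a word $w$ of length $P\le P_0$ with exactly $T$ letters different from $\sigma$, and an integer $\delta$ with $T<\delta<P-T$, such that $d(w^t,v)-\delta t$ attains its minimum over $t\ge0$ at $\varepsilon N$ or more consecutive integers of $[0,N/P]$.
\item For some letter $\sigma$, the word $v$ contains at least $\varepsilon N$ pairwise disjoint factors $\sigma^9$.
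\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma=10^{-3}$ and $\eta=\gamma/(10a)$. For an integer $A\ge4$, let $K(A)=\lceil148A/\eta\rceil$, fix an integer $T(A)$ such that
\[
T(A)\ge40/\eta^2\qquad\text{and}\qquad 2K(A)T(A)\,0.95^{T(A)}\le\eta,
\]
and let $P(A)=K(A)T(A)$. Put $A_0=4$ and $A_{k+1}=2P(A_k)$.

Assume that (B) fails. Let $\tau$ be a most frequent letter of $v$, and let $\sigma$ be any other letter. Let $\mu(\rho)$ be the proportion of positions of $v$ that lie within distance $\rho$ of an occurrence of $\tau$. This is a non-decreasing function with values in $[1/a,1]$. Hence $\mu(A_{k+1})\le\mu(A_k)+\eta$ for some $k\le1/\eta$. Let $A=A_k$, and write $K,T,P,\mu$ for $K(A),T(A),P(A),\mu(A)$. Then
\[
\mu(2P)\le\mu+\eta\qquad\text{and}\qquad\gamma\mu\ge10\eta,
\]
and $P$ is at most a number $P_0$ that depends only on $a$. We denote by $\err$ any quantity whose absolute value is at most $\varepsilon N+1$ times a constant depending only on $a$. The numbers $\varepsilon$ and $N_0$ will be chosen last.

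Choose $r_1,\ldots,r_T$ independently and uniformly in $\{1,\ldots,K\}$. Let $w$ be the concatenation of the $T$ \emph{blocks} $\sigma^{r_k-1}\tau\sigma^{K-r_k}$, and call the letter $\tau$ of a block its \emph{marker}. Let $D(t)=d(w^t,v)$ and $\beta=N-|v|_\sigma$. We will estimate $D$ at the three points
\[
t_s=\left\lfloor\frac{N}{T(K+2sA)}\right\rfloor,\qquad s\in\{1,0,-1\},
\]
which satisfy $t_1\le t_0\le t_{-1}$.

\medskip\noindent\emph{Step 1: upper bounds at $t_1$ and $t_{-1}$.}
Fix $s\in\{1,-1\}$. Cut $v$ into $Tt_s$ \emph{windows} of length $K+2sA$ and a remainder of length less than $2P$. We align the successive blocks of $w^{t_s}$ with the successive windows. If $s=1$, we leave $2A$ letters of each window unpaired, and if $s=-1$, we leave $2A$ letters of each block unpaired. All other letters of the blocks and windows are paired.

Consider a window that does not contain $\sigma^9$, so that any $18A$ consecutive letters in it include $2A$ letters other than $\sigma$. Let $r$ be the index of the marker in the corresponding block. Call $r$ \emph{central} if $18A<r\le K-18A$. Assume that $r$ is central, and take $f\in\{0,\ldots,2A\}$ such that the letter of index $r+sf$ in the window is not $\sigma$; such an $f$ exists since $2A+1\ge9$. We can pair the marker with this letter and match every $\sigma$ of the window. Indeed, it suffices to leave $f$ letters unpaired before this pair and $2A-f$ after it, choosing letters of the window other than $\sigma$ if $s=1$, and letters $\sigma$ of the block if $s=-1$. Moreover, if the position of index $r+sA$ in the window is within distance $A$ of a $\tau$, then we can choose $f$ so that the marker is matched. If $r$ is not central, we can still match all but at most one of the letters $\sigma$ of the window.

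Give a window the value $-1$ if $r$ is not central, the value $1$ if $r$ is central and the position of index $r+sA$ is within distance $A$ of a $\tau$, and the value $0$ otherwise. Let $Z$ be the sum of these values. As (B) fails, fewer than $\varepsilon N$ windows contain $\sigma^9$. So we obtain an alignment with at least $|v|_\sigma+Z-\err$ matched pairs.

When $r$ ranges over the central indices, $r+sA$ covers all but at most $38A$ positions of the window. The probability that $r$ is not central is $36A/K$, and there are at most $2N/K$ windows. Hence
\[
\mathbb{E}Z\ge\frac{\mu N-2P}{K}-\frac{2N}{K}\cdot\frac{74A}{K}\ge(\mu-\eta)\frac NK-\err.
\]
Grouping the windows according to the variable $r_k$ that they use, we see that $Z$ is a sum of $T$ independent variables of absolute value at most $2N/(KT)$. By Chebyshev's inequality, $Z<\mathbb{E}Z-\eta N/K$ has probability at most $4/(\eta^2T)\le1/10$. The number of unpaired letters of $w^{t_s}$ is $0$ for $s=1$, and $t_{-1}P-N+\err$ for $s=-1$. By~\eqref{eq-cost}, with probability at least $4/5$,
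\begin{equation}\label{eq-upper}
D(t_1)\le\beta-(\mu-2\eta)\frac NK+\err
\quad\text{and}\quad
D(t_{-1})\le\beta+(t_{-1}P-N)-(\mu-2\eta)\frac NK+\err.
\end{equation}

\noindent\emph{Step 2: a lower bound at $t_0$.}
Define the \emph{profit} of an alignment of $w$ with a factor $z$ of $v$ as the number of matched markers minus half the number of unpaired letters in $w$ and $z$. The profit is at most $T$. If it is positive, then $z$ contains $\tau$ and $P-2T<|z|<2P$. Call a position $p$ of $v$ \emph{lucky} if some factor starting at $p$ has an alignment with $w$ of profit more than $(1-\gamma)T$.

Let $v_p$ be the factor made of the positions of $v$ in $[p,p+2P)$, and assume that $v_p$ does not contain $\tau^9$. As (B) fails, this excludes only $\err$ positions. Suppose that $p$ is lucky, and read the corresponding alignment from left to right. Let $o_k$ be the number of unpaired letters of $z$ minus the number of unpaired letters of $w$ met before the $k$th marker, and let $o_0=0$. Let $S$ be the set of indices of the markers that are not matched. Then
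\[
\sum_{k=1}^T|o_k-o_{k-1}|\le2\gamma T,\qquad|S|\le\gamma T,
\]
and for each $k\notin S$, the position $p-1+(k-1)K+r_k+o_k$ of $v$ is an occurrence of $\tau$ lying in $v_p$. Since $K\ge90$, any $K$ consecutive integers include at most $K-\lfloor K/9\rfloor\le0.9K$ such occurrences. Thus, for a fixed sequence $(o_k)$ and a fixed set $S$, the last condition has probability at most $0.9^{(1-\gamma)T}$. The number of possible sequences is at most $100^{2\gamma T}(\sum_{j\in\mathbb Z}100^{-|j|})^T$, and the number of possible sets is at most $100^{\gamma T}(1+1/100)^T$. So $p$ is lucky with probability at most
\[
\Bigl(100^{3\gamma}\cdot\tfrac{101}{99}\cdot\tfrac{101}{100}\cdot0.9^{1-\gamma}\Bigr)^T\le0.95^T.
\]
By Markov's inequality and the choice of $T$, with probability at least $1/2$ there are at most $\eta N/P+\err$ lucky positions. We fix a word $w$ for which both this bound and~\eqref{eq-upper} hold.

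An optimal alignment of $w^{t_0}$ with $v$ splits into $t_0$ alignments of $w$ with consecutive factors of $v$. All positions of a factor with positive profit are within distance $2P$ of a $\tau$. Hence there are at most $(\mu+\eta)N/(P-2T)$ such factors, and they start at distinct positions. The total profit $\Pi$ therefore satisfies
\[
\Pi\le(1-\gamma)\frac{(\mu+\eta)N}{K-2}+\frac{\eta N}{K}+\err\le\bigl((1-\gamma)\mu+3\eta\bigr)\frac NK+\err.
\]
The lengths of $w^{t_0}$ and $v$ differ by less than $P$, and so do their numbers of unpaired letters. At most $|v|_\sigma$ matched pairs carry the letter $\sigma$. By~\eqref{eq-cost}, we get $D(t_0)\ge\beta-\Pi-P$.

\medskip\noindent\emph{Step 3: the slopes of $D$.}
We compare this with~\eqref{eq-upper}, using $\gamma\mu\ge10\eta$ and $t_0P\le N$. If $\varepsilon$ is small enough and $N_0$ is large enough, then the terms $\err$ add up to at most $\eta N/K$, and
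\[
D(t_0)-D(t_1)\ge\frac{4\eta N}{K},\qquad D(t_{-1})-D(t_0)\le(t_{-1}-t_0)P-\frac{4\eta N}{K}.
\]
For $N_0$ large enough, both $t_0-t_1$ and $t_{-1}-t_0$ are at most $4AN/(KP)$. The increments $\Delta(t)=D(t+1)-D(t)$ are integers, are at most $P$, and are non-decreasing by Proposition~\ref{prop-basic}(iv). By the second inequality, $\Delta(t)\le P-\eta P/A<P-T$ for all $t\le t_0$. The increments of value at most $T$ contribute at most $4AN/K^2\le\eta N/K$ to $D(t_0)-D(t_1)$. Hence $T<\Delta(t)<P-T$ for at least $3\eta N/(KP)$ integers $t<t_0$, and one value $\delta$ is taken by at least $3\eta N/(KP^2)$ of them. By convexity, the integers $t<t_0$ with $\Delta(t)=\delta$ are consecutive and minimize $D(t)-\delta t$. This gives (A) as soon as $\varepsilon\le3\eta/P_0^3$.
\end{proof}

\section{Levenshtein graphs}

A distance does not say which alignments are optimal. However, a few distances to similar words can certify that all optimal alignments begin in the same way. One more distance then tests for a letter at a known place.

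\begin{definition}
Let $b$ and $e$ be letters, possibly equal, let $k\ge0$, and let $Y$ be a word. The word $y=b^keY$ is \emph{anchored} in a word $z$, with \emph{head} $b^ke$, if:
\begin{enumerate}
\item deleting any one letter of the head from $y$ does not change $\ell(y,z)$;
\item $\ell(by,z)>\ell(y,z)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop-anchor}
Let $y=b^keY$ be anchored in $z$.
\begin{enumerate}[label=(\roman*)]
\item Every optimal alignment matches the letters of the head with positions $p_1<\cdots<p_{k+1}$ of $z$ such that $p_1,\ldots,p_k$ are the only occurrences of $b$ before $p_{k+1}$.
\item Let $0\le i\le k$, let $c$ be a letter, and put $p_0=0$. Then $\ell(b^icb^{k-i}eY,z)=\ell(y,z)$ if and only if, for some optimal alignment of $y$, the letter $c$ occurs in $z$ strictly between $p_i$ and $p_{i+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
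The head is matched by the first condition and Proposition~\ref{prop-basic}(iii). Any other $b$ before $p_{k+1}$ would be unpaired, and would give an alignment of $by$ with loss $\ell(y,z)$. This proves (i). In (ii), an occurrence of $c$ between $p_i$ and $p_{i+1}$ is unpaired, so it can be matched with the new letter. Conversely, assume that the losses are equal, and delete the new letter from an optimal alignment of the longer word. By Proposition~\ref{prop-basic}(iii), this letter was matched, and what remains is an optimal alignment of $y$.
\end{proof}

\begin{construction}\label{cons}
Given positive integers $C$ and $n$, consider the following words:
\begin{enumerate}
\item all words of length at most $C$;
\item for each power of two $M\le2n$, all words $b^iBw^t$, where $b$ is a letter, $B$ and $w$ are words of length at most $C$, $0\le i\le M$, and $t=k\lceil M/C\rceil$ for some $k\in\{0,\ldots,C\}$.
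\end{enumerate}
The set $\mathcal R$ consists of those that have length at most $n$, together with their reversals.
\end{construction}

\noindent\textbf{Explanation of Construction~\ref{cons}.} Consider two words whose length $m$ is comparable to $M$. The run $b^i$ leads to the first place where they differ, the short word $B$ tests this place, and the tail $w^t$ absorbs the rest. If $t$ had to be fitted exactly to $m$, we would need quadratically many landmarks. Proposition~\ref{prop-dichotomy} lets us find, for each pair, a range of linearly many values of $t$ that all work, so a bounded number of values is enough. Under property (A), the run is aligned letter by letter with a prefix. Under property (B), it is matched with the first occurrences of $b$.

\begin{theorem}\label{thm-main}
For every $a\ge2$, there is a constant $C$ such that, for all $n$, the set $\mathcal R$ resolves $L_{n,a}$. Consequently, $\dim(L_{n,a})=O(n)$ for every fixed $a$.
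\end{theorem}

\begin{proof}
For fixed $a$ and $C$, each $M$ contributes $O(M)$ words, so $|\mathcal R|=O(n)$. Let $\varepsilon$, $P_0$ and $N_0$ be given by Proposition~\ref{prop-dichotomy}, and let $C$ be large in terms of these numbers.

Assume that two distinct vertices $x$ and $x'$ have the same distances to $\mathcal R$. Since $\mathcal R$ contains the empty word, they have the same length $m$. Thus $\ell(y,x)=\ell(y,x')$ for all $y\in\mathcal R$. Also $m>C$, since $x\notin\mathcal R$. Reversing both words if necessary, we can write
\[
x=ucv,\qquad x'=uc'v',\qquad c\ne c',\qquad|v|\ge(m-1)/2\ge m/3,
\]
where $c$ and $c'$ are letters. Exchanging $x$ and $x'$ if necessary, we also assume that the last letter of $u$ that belongs to $\{c,c'\}$, if there is one, is $c$.

Let $M$ be the least power of two with $M\ge m$. Call an integer of $[0,m]$ \emph{admissible} if it is a multiple of $\lceil M/C\rceil$. Since $\lceil M/C\rceil\le3m/C$, any $\varepsilon m/10$ consecutive integers of $[0,m]$ include an admissible one. Every word that we compare with $x'$ below has length at most $m$ and has the form $b^iBw^t$, with $t$ admissible and with $|B|$ and $|w|$ bounded in terms of $P_0$. All these words belong to $\mathcal R$. We now apply Proposition~\ref{prop-dichotomy} to $v$.

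\medskip\noindent\textbf{Case A: $v$ has property (A).}
Let $J$ be the set of consecutive integers given by (A), and let $D(s)=d(w^s,v)$. Put $j_0=|uc|$ and $h=j_0-|uc|_\sigma$. We first show that
\begin{equation}\label{eq-split}
h+D(s)-2P\le d(\sigma^{j_0}w^s,x)\le h+D(s)\qquad\text{for all }s\in J.
\end{equation}
For the upper bound, align $\sigma^{j_0}$ with $uc$ letter by letter. For the lower bound, write $\sigma^{j_0}w^s=y_1y_2$ so that the distance is $d(y_1,uc)+d(y_2,v)$. Move the cut by less than $P$ letters towards position $j_0$, so that $|y_1|\equiv j_0\pmod P$. This changes the sum by at most $2P$. We now use Proposition~\ref{prop-basic}(i) and the fact that $s$ minimizes $D(t)-\delta t$.
\begin{itemize}
\item If $y_1=\sigma^{j_0}w^k$, then $d(y_1,uc)\ge h+(P-T)k$ and $d(y_2,v)=D(s-k)\ge D(s)-\delta k$.
\item If $y_2=\sigma^{kP}w^s$, then $d(y_1,uc)\ge h$ and $d(y_2,v)\ge D(s+k)-Tk\ge D(s)+(\delta-T)k$.
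\end{itemize}
In both situations the sum is at least $h+D(s)$, which proves~\eqref{eq-split}.

Let $k_1=2P+1$ and $k_2=(k_1+2)P$. Choose an admissible $t$ such that $t$ and $t+k_2$ are in $J$. For $j_0\le j\le j_0+k_2P$, the word $\sigma^jw^t$ has length at most $m$; let $F(j)=d(\sigma^jw^t,x)$. The words $\sigma^{j_0+kP}w^t$ and $\sigma^{j_0}w^{t+k}$ differ in $Tk$ positions, and $D(t+k)=D(t)+\delta k$ for $0\le k\le k_2$. As $T<\delta<P-T$, it follows from~\eqref{eq-split} that
\[
k-2P\le F(j_0+kP)-F(j_0)\le(P-1)k+2P\qquad(0\le k\le k_2).
\]
In particular, $F(j_0+k_1P)<F(j_0)+k_1P\le F(j_0+k_2P)$. So one of the first $k_1P$ increments of $F$ is not positive, and a later one is positive. Hence there is a $j$ with $j_0<j<j_0+k_2P$ and
\[
F(j-1)\ge F(j)<F(j+1).
\]

These three distances are the same for $x$ and $x'$. Let $z\in\{x,x'\}$, and take an optimal alignment of $y=\sigma^jw^t$ with $z$. The first $j$ letters of $y$ are paired, since otherwise deleting one would give $F(j-1)<F(j)$. Every letter of $z$ before the partner of the $j$th letter of $y$ is paired too, since otherwise pairing it with a new $\sigma$ would give $F(j+1)\le F(j)$. Thus every optimal alignment pairs position $j_0$ of $y$ with position $j_0$ of $z$.

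Let $e\in\{c,c'\}$ be different from $\sigma$, and let $y^*=\sigma^{j_0-1}e\sigma^{j-j_0}w^t$. Replacing $y$ by $y^*$ lowers the cost of an alignment by~1 if position $j_0$ of $y$ is paired with a letter $e$, and does not lower it otherwise. So $d(y^*,z)<d(y,z)$ if and only if the letter of $z$ at position $j_0$ is $e$. This holds for exactly one of $x$ and $x'$, a contradiction.

\medskip\noindent\textbf{Case B: $v$ has property (B).}
Fix $r\ge\varepsilon m/3$ disjoint factors $\sigma^9$ of $v$, and call them \emph{pads}. They are used through the following operation. Let $|w|\le3$, and consider an alignment that pairs all letters of $b^jw^t$. Suppose that a pad lies after the partners of $b^j$ and has at most two paired letters. Then it has three consecutive unpaired letters. Inserting the appropriate cyclic shift of $w$ at the corresponding place of $w^t$ produces $w^{t+1}$, and we can pair the new letters inside the pad. We call this \emph{filling} the pad. It increases the loss by the number of letters of $w$ other than $\sigma$.

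\begin{claim}
Let $w\in\{e\sigma,\sigma e,e\sigma\sigma\}$, where $e\ne\sigma$ is a letter, and let $b$ be a letter of $w$.
\begin{enumerate}[label=(\roman*)]
\item If $\ell(b^jw^t,x)\le k\le t$, then $b^jw^{t-k}\preceq x$.
\item Assume that $b^j\preceq x$, and that at least $r-2$ pads lie after the first $j$ occurrences of $b$ in $x$. Let $G_j=\max\{t:b^jw^t\preceq x\}$. If $G_j\le t\le G_j+r-2$, then $\ell(b^jw^t,x)=t-G_j$ and $|b^jw^t|\le m$.
\end{enumerate}
\end{claim}

For (i), an optimal alignment matches all but at most $k$ letters of $b^jw^t$. If $k'$ of the exceptions are in $b^j$, then $b^{j-k'}w^{t-k+k'}\preceq x$, and each of the first $k'$ copies of $w$ supplies one $b$. For (ii), start with an alignment of $b^jw^{G_j}$ of loss~0 that uses the first $j$ occurrences of $b$. No power of $w$ has a factor $\sigma^3$, so each later pad has at most two paired letters. Filling $t-G_j$ of them gives an alignment of loss $t-G_j$ that pairs all letters of $b^jw^t$. It is optimal by (i). This proves the claim.

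In each application of the claim, the values $G_j$ involved differ by at most~1. We then fix an admissible $t$ that lies in the corresponding ranges, at distance at least~5 from their ends. Thus (ii) applies to $t$ and $t+1$, and adding up to ten letters to $b^jw^t$ keeps the length at most $m$.

For a letter $b$, the \emph{$i$th $b$-gap} of a word is the factor strictly between its $i$th and $(i+1)$th occurrences of $b$. It starts at the beginning of the word if $i=0$, and stops at its end if there is no $(i+1)$th occurrence. From now on, let $i=|u|_c$. By our assumption on $u$,
\begin{equation}\label{eq-gap}
\text{$c'$ occurs in the $i$th $c$-gap of $x'$, but not in the $i$th $c$-gap of $x$.}
\end{equation}

\noindent\emph{Case B1: $\sigma=c$.}
Apply the claim with $b=\sigma$ and $w=c'\sigma$. By~\eqref{eq-gap}, $G_i=G_{i+1}$. Hence $\sigma^iw^t$ and $\sigma^{i+1}w^t$ both have loss $t-G_i$ with $x$, and so also with $x'$. By Proposition~\ref{prop-basic}(iii), an optimal alignment of $\sigma^{i+1}w^t$ with $x'$ matches the first $i+1$ letters. We may assume that it uses the first $i+1$ occurrences of $\sigma$ in $x'$. By~\eqref{eq-gap}, we can match an extra letter $c'$ just before the last of these. Since $\sigma^ic'\sigma w^t=\sigma^iw^{t+1}$, we get
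\[
\ell(\sigma^iw^{t+1},x')\le t-G_i<t+1-G_i=\ell(\sigma^iw^{t+1},x),
\]
a contradiction.

\medskip
In the remaining cases, $\sigma\ne c$. Let $X$ be the $\sigma$-gap of $x$ that contains the $(i+1)$th $c$, and let the last $c$ of $X$ be the $q$th $c$ of $x$. In Cases B2 and B3, we will find $w$, an admissible $t$, and $j\in[i+1,i+30]$ such that $|c^{j+1}w^t|\le m$ and
\begin{equation}\label{eq-step}
\ell(c^{j-1}w^t,x)=\ell(c^jw^t,x)<\ell(c^{j+1}w^t,x).
\end{equation}
This gives a contradiction. Indeed, $c^jw^t$ is then anchored with head $c^j$ in both $x$ and $x'$. By Proposition~\ref{prop-anchor} and~\eqref{eq-gap}, the words $c^ic'c^{j-i}w^t$ and $c^jw^t$ have equal losses with $x'$, but not with $x$.

\medskip\noindent\emph{Case B2: $q\ge i+31$.}
Let $w=\sigma cc$. For a word $z$, let $g(z)=\max_{s\ge0}(2s-\ell(w^s,z))$, and call $s$ \emph{best} for $z$ if it attains this maximum. Since $\ell(w^s,z)\ge2s-|z|_c$, we have $0\le g(z)\le|z|_c$. By Proposition~\ref{prop-basic}(ii) and (iii), deleting the copy of $w$ that is cut,
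\begin{equation}\label{eq-add}
g(z_1)+g(z_2)\le g(z_1z_2)\le g(z_1)+g(z_2)+2.
\end{equation}
If $z$ contains no $\sigma$, then $2s-\ell(w^s,z)\le\min(s,|z|_c-s)$. Moreover $\ell(w,ccc)=1$. So, for such a word $z$, every best $s$ is at most $|z|_c$, and
\begin{equation}\label{eq-free}
\lfloor|z|_c/3\rfloor\le g(z)\le|z|_c/2.
\end{equation}

For $i+1\le j\le i+31$, let $x_j$ be the suffix of $x$ that follows the $j$th $c$. The word $x_*=x_{i+31}$ contains all pads. Let $s_0$ be the least best value for $x_*$, and take an optimal alignment of $w^{s_0}$ with $x_*$. It pairs all letters of $w^{s_0}$, as otherwise deleting one copy of $w$ would lower the loss by at least~2, and $s_0-1$ would be best. Similarly, no pad has three paired letters, as otherwise we could delete three consecutive letters of $w^{s_0}$, two of them mismatched. Filling pads now shows that $s_0,\ldots,s_0+r$ are all best for $x_*$, and that $3(s_0+r)\le|x_*|$.

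Choose an admissible $t\in[s_0+30,s_0+r]$. For $i+1\le j\le i+31$, the word $c^jw^t$ has length at most $m$; let $Q(j)=\ell(c^jw^t,x)$. We show that
\begin{equation}\label{eq-Q}
|Q(j)-2t+g(x_j)|\le2.
\end{equation}
Write $x_j=zx_*$, and let $s$ be best for $z$. As $z$ contains no $\sigma$, we have $s\le30$, so $t-s$ is best for $x_*$. By~\eqref{eq-add},
\[
Q(j)\le\ell(w^s,z)+\ell(w^{t-s},x_*)=2t-g(z)-g(x_*)\le2t-g(x_j)+2.
\]
Conversely, for some factorization $x=z_1z_2$,
\[
Q(j)=\ell(c^j,z_1)+\ell(w^t,z_2)\ge\max(0,j-|z_1|_c)+2t-g(z_2).
\]
If $z_2$ is a suffix of $x_j$, then $g(z_2)\le g(x_j)$. Otherwise, $z_2=z_3x_j$ with $|z_3|_c=j-|z_1|_c$, and $g(z_2)\le j-|z_1|_c+g(x_j)+2$. This proves~\eqref{eq-Q}.

For $j\in\{i+1,i+16\}$, inequalities \eqref{eq-add} and~\eqref{eq-free} give $5\le g(x_j)-g(x_{j+15})\le9$. Hence
\[
1\le Q(j+15)-Q(j)\le13.
\]
The function $Q$ is non-decreasing, so one of its first 15 increments is zero, and one of the next 15 is positive. Thus~\eqref{eq-step} holds for some $j\in[i+2,i+30]$.

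\medskip\noindent\emph{Case B3: $q\le i+30$, and the $(q-1)$th $c$-gap of $x$ contains no $\sigma$.}
Apply the claim with $b=c$ and $w=\sigma c$. We have $G_{q-1}=G_q$, which gives the equality in~\eqref{eq-step} for $j=q$. Suppose that $\ell(c^{q+1}w^t,x)\le t-G_q$. Then $c^{q+1}w^{G_q}\preceq x$ by part (i) of the claim. The $(q+1)$th $c$ of $x$ lies outside $X$, so the $q$th $c$-gap contains $\sigma$. Hence $c^q\sigma cw^{G_q}=c^qw^{G_q+1}\preceq x$, against the definition of $G_q$. So~\eqref{eq-step} holds for $j=q$.

\medskip\noindent\emph{Case B4: the $(q-1)$th $c$-gap of $x$ contains $\sigma$.}
Then $q=i+1$, and $X$ contains only one $c$. By~\eqref{eq-gap}, $c'\ne\sigma$. Let $k=|u|_\sigma\ge1$, so that $X$ is the $k$th $\sigma$-gap of $x$. The part of $u$ after its last $\sigma$ contains neither $c$ nor $c'$. Therefore, no $c'$ precedes the $c$ in $X$, whereas in the $k$th $\sigma$-gap of $x'$, some $c'$ precedes every $c$.

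Apply the claim with $b=\sigma$ and $w=c\sigma\sigma$. The sequence $(G_j)$ is non-increasing and satisfies $G_j\le G_{j+2}+1$. Let $G=G_k$. Since $X$ contains $c$, we have $G_{k+2}=G-1$. We find a word $y=\sigma^kcY$ that is anchored in $x$ with head $\sigma^kc$.
\begin{itemize}
\item If $G_{k+1}=G$, take $y=\sigma^kc\sigma w^t$. Both $\sigma^kw^t$ and $\sigma^{k+1}w^t$ have loss $t-G$. As in Case B1, we can add the letter $c$ of $X$ to an optimal alignment of the latter, so $\ell(y,x)\le t-G$. After any one letter of its head is deleted, $y$ still has $\sigma^kw^t$ as a subsequence. So all these words have loss exactly $t-G$. Finally, $\ell(\sigma y,x)\ge\ell(\sigma^{k+2}w^t,x)=t-G+1$.
\item If $G_{k+1}=G-1$, then $G_{k-1}=G$. Take $y=\sigma^kc\sigma\sigma w^t=\sigma^kw^{t+1}$. Deleting a letter of the head gives $\sigma^{k-1}w^{t+1}$ or $\sigma^{k+2}w^t$. These two words and $y$ have loss $t+1-G$, and $\sigma y$ has loss $t+2-G$.
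\end{itemize}
The word $y$ is then anchored in $x'$ as well. By Proposition~\ref{prop-anchor}, the words $\sigma^kc'cY$ and $y$ have equal losses with $x'$, but not with $x$. This last contradiction shows that $\mathcal R$ is a resolving set.
\end{proof}

\section{Longer landmarks for large alphabets}

The constant in Theorem~\ref{thm-main} grows very quickly with $a$. With longer landmarks, the bound $O(a^2n)$ is obtained in~\cite{H26} by applying a binary construction to every pair of letters. We modify that construction at the junction of its two parts, so that one partner for each letter is enough.

\begin{theorem}\label{thm-long}
For all $a\ge2$ and $n\ge1$, there is an explicit set of at most $2an$ words of length $2n$ over $\Sigma$ whose edit distances distinguish all words of length at most $n$.
\end{theorem}

\begin{proof}
For each letter $c$, fix a letter $\sigma\ne c$. Let $W_k$ be the suffix of length $k$ of the left-infinite word $\cdots c\sigma c\sigma$. Let $Y_k$ be obtained from $W_k$ by changing its first letter to $\sigma$, if this letter is $c$. The landmarks for $c$ are $c^{2n}$ and the words
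\[
y_k=\sigma^{2n-1-k}\,c\,Y_k\qquad(0\le k\le2n-2).
\]
Assume that $x\ne x'$ have the same distances to all landmarks. Since $d(c^{2n},x)=2n-|x|_c$, every letter occurs equally often in $x$ and $x'$. Write $x=ucv$ and $x'=u'c'v$ with $c\ne c'$. By symmetry, we may assume that $v$ does not begin with $c$. We use the landmarks for $c$, and we let $N=|uc|_c=|u'c'|_c$.

Consider an alignment of a word $y$ over $\{c,\sigma\}$ with any word $z$. Its \emph{penalty} is the number of unpaired letters of $z$ plus the number of letters $c$ or $\sigma$ of $z$ that are not matched; a letter may count twice. By~\eqref{eq-cost} with $y$ and $z$ exchanged, the cost is $|y|-|z|_c-|z|_\sigma$ plus the penalty. So $x$ and $x'$ have the same least penalty with each $y_k$.

Let $k$ be the least integer such that $W_k$ has an alignment with $v$ of penalty~0. Clearly $k\le2|v|$. Moreover,
\begin{equation}\label{eq-pen}
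\text{if $W_j$ has an alignment with $v$ of penalty $p$, then $k\le j+2p$.}
\end{equation}
Indeed, each letter of $v$ that contributes to the penalty can be given a suitable partner by inserting $c\sigma$ or $\sigma c$ into the alternating word.

If $k>0$, then by minimality an alignment of penalty~0 pairs the first letters of $W_k$ and $v$. Since $v$ does not begin with $c$, the penalty remains~0 when $W_k$ is replaced by $Y_k$. As $2n-1-k\ge|u|$, the word $y_k$ has an alignment with $x$ of penalty $|u|_c=N-1$.

Now take any alignment of $y_k$ with $x'$. Write $y_k=y'y''$, where $y'$ is the shortest prefix that contains all partners of letters of $u'c'$. Let $r$ be the number of letters $c$ in $y'$, not counting its last letter. If $y'$ ends with a matched $c$, then the final letter $c'$ of $u'c'$ is unpaired. So in all cases $u'c'$ contributes at least $N-r$ to the penalty. If $r\ge1$, then $|y''|\le k-2r+1$, since $y'$ extends beyond the $r$th $c$ of $y_k$ and no two letters $c$ of $y_k$ are adjacent. Then $y''=W_{|y''|}$, and by~\eqref{eq-pen}, $v$ contributes at least $r$. Hence the penalty is always at least $N$, a contradiction.
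\end{proof}

\section{Tight bounds for insertion-deletion graphs}

The distance between $x$ and $y$ in $I_{n,a}$ is $|x|+|y|-2\lcs(x,y)$. Here, unlike for the Hamming distance, the counting bound does not give the right order.

\begin{theorem}\label{thm-indel}
For all $a\ge2$ and $n\ge2$, we have $n/8\le\dim(I_{n,a})\le a(a-1)(n+2)+1$. The lower bound remains true if the landmarks are arbitrary words over an arbitrary alphabet.
\end{theorem}

\begin{proof}
For the lower bound, let $0$ and $1$ be two letters of $\Sigma$. Let $y$ be any word, let $h=|y|_0$, and let $S$ be the set of integers $k$ such that some $1$ in $y$ is preceded by exactly $k$ letters $0$. Then $\lcs(0^p10^q,y)$ is the largest of $\min(p+q,h)$ and the numbers
\[
\min(p,k)+1+\min(q,h-k),\qquad k\in S.
\]
So it equals $\min(p+q,h)+1$ if $S$ meets the closed interval with endpoints $p$ and $h-q$, taken in either order, and it equals $\min(p+q,h)$ otherwise.

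Consider the $n(n-1)/2$ pairs $\{0^p10^{q+1},0^{p+1}10^q\}$ with $p,q\ge0$ and $p+q\le n-2$. Let $\alpha\le\beta$ be the two numbers $p$ and $h-q-1$. The word $y$ distinguishes the pair if and only if $S$ meets exactly one of $[\alpha,\beta]$ and $[\alpha+1,\beta+1]$. If $S$ meets only the first interval, then $\alpha$ is the largest element of $S$ that is at most $\beta$. The pair is then determined by $\beta$ and by whether $\beta=p$ or $\beta=h-q-1$, which leaves at most $2(n-1)$ possibilities. If $S$ meets only the second interval, then $\beta+1$ is the least element of $S$ that is at least $\alpha$, and there are again at most $2(n-1)$ possibilities. Thus each landmark distinguishes at most $4(n-1)$ of the pairs, and at least $n/8$ landmarks are needed.

For the upper bound, take the empty word and, for each ordered pair $(c,c')$ of distinct letters, the word $c^{n-1}c'$ and the $n+1$ words
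\[
y_{j,t}=c^j(c'c)^t\qquad\text{with } j+2t\in\{n-1,n\}.
\]
Assume that $x\ne x'$ have the same distances to these words. Then they have the same length, and the same value of $\lcs$ with each landmark. The landmarks $c^n$ show that every letter occurs equally often in $x$ and $x'$. Keep only the occurrences of the two letters found at the first position where $x$ and $x'$ differ. We get distinct words $z$ and $z'$ over a two-letter alphabet, with the same value of $\lcs$ with each landmark over this alphabet. Write $z=ucv$ and $z'=u'c'v$ with $c\ne c'$. By symmetry, we may assume that $v$ is empty or begins with $c$. Let $N=|uc|_c=|u'|_c$. If $v$ is empty, then $\lcs(z,c^{n-1}c')=N$ and $\lcs(z',c^{n-1}c')=N+1$, a contradiction.

Otherwise, let $G$ be the number of factors $c'c$ in $v$, and let $H=|v|-G$. As $v$ begins with $c$, we have $H\ge G+1$. Let $(j,t)$ run through the sequence
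\[
(N,G+1),\ (N,G+2),\ \ldots,\ (N,H),\ (N+1,H),\ (N+2,H),\ \ldots
\]
The quantity $j+2t$ starts at $N+2G+2\le|z'|\le n$ and increases by 1 or 2 at each step. So $y_{j,t}$ is a landmark for some pair $(j,t)$ of the sequence, which we fix.

The word $c'v$ can be cut into $H$ pieces, of which $G+1$ are equal to $c'c$ and the others are single letters. Choosing $t$ pieces, including all those of length two, gives $\lcs(z',y_{j,t})\ge N+t+G+1$.

A common subsequence of $z$ and $y_{j,t}$ has the form $c^ks$, where $z=z_1z_2$, $k\le\min(j,|z_1|_c)$, $s\preceq z_2$ and $s\preceq(c'c)^t$. Here $|s|$ is at most $t$ plus the number of factors $c'c$ of $z_2$. If $|z_2|\ge|v|$, then each such factor lies in $v$ or ends at a letter $c$ of $uc$. There are thus at most $G+N-|z_1|_c$ of them, and $k+|s|\le N+t+G$. If $|z_2|<|v|$, then $k+|s|$ is at most $j+t+G$, and also at most $N+|v|=N+H+G$. Since $j=N$ or $t=H$, we again have $k+|s|\le N+t+G$. Hence $\lcs(z,y_{j,t})<\lcs(z',y_{j,t})$, a contradiction.
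\end{proof}

\section{Conclusion}

For a fixed alphabet, the metric dimension of $L_{n,a}$ lies between $\Omega(n/\log n)$ and $O(n)$, and we do not know which bound, if either, is tight. Does the linear lower bound of Theorem~\ref{thm-indel} still hold when substitutions are allowed?

Our constant for $L_{n,a}$ is very large, mostly because of the choice of scale in Proposition~\ref{prop-dichotomy}. In view of Theorem~\ref{thm-long}, is $\dim(L_{n,a})=O(an)$ uniformly in $a$?

Finally, Ruth and Lladser~\cite{RL23} also study the subgraphs induced by the words whose length lies between $k$ and $n$. Some of our landmarks may be shorter than $k$, and it would be interesting to obtain a linear bound for all these graphs.

\end{document}
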